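\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Non-degeneracy of double-tower solutions]
{A short proof of the non-degeneracy of double-tower solutions for the
nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the double-tower solutions found by Duan and Musso for
\[
-\Delta u+V(|y|)u=u^p,\quad u>0\ \text{ in }\R^N,\quad u\in H^1(\R^N),
\]
where $1<p<\frac{N+2}{N-2}$. We give a short proof of the theorem of Gao and
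Guo that these solutions are non-degenerate in a symmetric space. The
quadratic form of the linearized operator is negative on an explicit space of
dimension six and positive on a space of codimension six, so it has no kernel.
The proof needs neither a reduction argument nor an expansion of the
interaction between the bubbles.
\end{abstract}

\maketitle

\section{Introduction}

Standing waves of the nonlinear Schr\"odinger equation with a radial potential
lead to the problem
\begin{equation}\label{eq}
-\Delta u+V(|y|)u=u^p,\quad u>0\ \text{ in }\R^N,\qquad u\in H^1(\R^N).
\end{equation}
As in \cite{DM}, we assume throughout that $N\ge3$, $1<p<\frac{N+2}{N-2}$, and
that $V$ is bounded with $\inf V>0$.

For $V\equiv1$, problem \eqref{eq} has a unique radial solution $U$, and
$U+|\nabla U|\le Ce^{-|y|}$. The operator $-\Delta+1-pU^{p-1}$ has Morse index
one, and its kernel is spanned by $\pa_1U,\dots,\pa_NU$ (see \cite{K,CGNT}).
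Since this operator maps $U$ to $(1-p)U^p$, every nonzero
$\phi\in H^1(\R^N)$ that is $L^2$-orthogonal to $U^p$ and to all the
$U^{p-1}\pa_iU$ satisfies
\begin{equation}\label{gap}
\int_{\R^N}\bigl(|\nabla\phi|^2+\phi^2\bigr)>p\int_{\R^N}U^{p-1}\phi^2 .
\end{equation}
We call the translates $U_a=U(\cdot-a)$ bubbles.

When $V$ tends to $1$ from above at an algebraic rate, Wei and Yan \cite{WY}
obtained solutions with many bubbles on a large circle. Duan and Musso
\cite{DM} placed the bubbles on two parallel circles, at the points
\[
x_j^\pm=r\Bigl(\sqrt{1-h^2}\cos\frac{2(j-1)\pi}k,\
\sqrt{1-h^2}\sin\frac{2(j-1)\pi}k,\ \pm h,\ \mathbf 0\Bigr),
\quad j=1,\dots,k,
\]
where $\mathbf 0\in\R^{N-3}$. Put
$W_{r,h}=\sum_{j=1}^k\bigl(U_{x_j^+}+U_{x_j^-}\bigr)$. Let $H_s$ be the space
of functions that are even in each of $y_2,y_4,\dots,y_N$ and invariant under
the rotation by $2\pi/k$ in the $(y_1,y_2)$-plane. We quote their existence
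result for these double-tower solutions under the hypotheses given in
\cite{GG}.

\begin{thmA}
Let $V(t)=1+a_1t^{-m}+O(t^{-m-\beta})$ as $t\to\infty$, with $a_1,\beta>0$ and
$m>\max\{\frac4{p-1},2\}$. For all large $k$, problem \eqref{eq} has a
solution $u_k$ such that
\begin{equation}\label{form}
\begin{gathered}
u_k=W_{r_k,h_k}+\omega_k,\qquad \omega_k\in H_s\cap H^1(\R^N),\qquad
\|\omega_k\|_{H^1(\R^N)}\to0,\\
r_0k\ln k\le r_k\le r_1k\ln k,\qquad h_0/k\le h_k\le h_1/k,
\end{gathered}
\end{equation}
where $r_0,r_1,h_0,h_1$ are positive constants.
\end{thmA}

Guo, Musso, Peng and Yan \cite{GMPY} proved the non-degeneracy of the
solutions of \cite{WY} in their symmetry class. Following their method, Gao and
Guo \cite[Theorem 1.1]{GG} obtained the non-degeneracy of the solutions of
Theorem A in $H_s$. They assume that $a_1>0$, $m>\max\{\frac4{p-1},4\}$ and
\begin{align*}
V(t)&=1+a_1t^{-m}+a_2t^{-m-1}+O(t^{-m-2}),\\
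V'(t)&=-a_1mt^{-m-1}-a_2(m+1)t^{-m-2}+O(t^{-m-3}).
\end{align*}
We need only the following weaker condition.

\medskip
\noindent$(\mathbf V)$: For some $a_1>0$ and $m>0$, as $t\to\infty$,
\[
V(t)\to1,\qquad V'(t)=-a_1mt^{-m-1}+O(t^{-m-2}).
\]

Our result contains the theorem of Gao and Guo.

\begin{theorem}\label{main}
Assume $(\mathbf V)$, and let $u_k$ be any solutions of \eqref{eq} that satisfy
\eqref{form}. There is $k_0$ such that, for every $k>k_0$, the only solution
$\xi\in H_s\cap H^1(\R^N)$ of
\[
L_k\xi:=-\Delta\xi+V(|y|)\xi-pu_k^{p-1}\xi=0\quad\text{in }\R^N
\]
is $\xi=0$. Moreover, $L_k$ has Morse index six in $H_s\cap H^1(\R^N)$.
\end{theorem}

The proofs in \cite{GMPY,GG} first repeat the construction of $u_k$ in a
weighted norm. They then decompose a kernel element and expand local Pohozaev
identities bubble by bubble. We count directions instead. Up to symmetry there
are two cells, each containing one bubble. On a cell, compactness shows that
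the quadratic form of $L_k$ has at most three non-positive directions. We
obtain three negative directions by modifying $u_k$, $\pa_1u_k$ and
$\pa_3u_k$ near the boundary of the cell. These functions satisfy exact
equations, so only the size of $u_k$ on that boundary is needed, and the
classical Pohozaev identity supplies it.

\begin{remark}
Functions in $H_s$ need not be even in $y_3$, so the two circles can move
independently and there are four displacement modes. The decomposition in
\cite[Section 3]{GG} displays the two even ones. Our count covers all four. We
do not reprove the gluing result \cite[Theorem 1.2]{GG}, which uses the
non-degeneracy as an input.
\end{remark}

\begin{remark}
Several ingredients are borrowed. Bounding index and nullity by Dirichlet and
Neumann problems on the pieces of a partition is the method of Montiel and Ros
\cite{MR}; see \cite{CSW} for an equivariant version. Derivatives of a solution
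are classical test functions for its Morse index, as in \cite{AP}.
Lemma~\ref{upper} is the usual compactness argument of \cite{WY,DM}, and
Lemma~\ref{convex} is classical. The fact behind Lemma~\ref{radial}, that the
interaction of neighbouring bubbles exceeds the Hessian of $V$ by a factor
$\ln k$, is also what decides the proofs in \cite{GMPY,GG}.
\end{remark}

In Section~\ref{sec2} we estimate the solution near the boundary of a cell.
Theorem~\ref{main} is proved in Section~\ref{sec3}. Appendix~\ref{appA} contains
the integral identities, and Appendix~\ref{appB} the basic pointwise bounds.
The only outside results used are the facts about $U$ stated above and
standard elliptic theory \cite{GT}.

\section{Estimates for double-tower solutions on a cell}\label{sec2}

From now on $k$ is large, and we write $u,\omega,r,h,W,L$ without indices.
Constants $c,C>0$ do not depend on $k$. Let $X$ be the set of the $2k$ centres,
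and put
\[
x=x_1^+,\qquad s=\sin\frac\pi k,\qquad \ep=a_1m\,r^{-m-2}.
\]
We shall often use that $rs$ and $rh$ are comparable to $\ln k$, and that
$\ep r^2\to0$.

Let $(\rho,\theta)$ be polar coordinates in the $(y_1,y_2)$-plane. The points
whose nearest centre is $x$ form the cell
\[
D=\{|\theta|<\pi/k,\ y_3>0\}.
\]
Its boundary consists of two flat walls $S=\{|\theta|=\pi/k,\ y_3>0\}$ and the
floor $F=\{|\theta|<\pi/k,\ y_3=0\}$, with their edges. Let $\nu$ be the outer
normal. On $F$ we have $\nu=-e_3$. Since $u\in H_s$ is even across each wall,
\begin{equation}\label{wall}
\pa_\nu u=0,\qquad \nu_1=-s,\qquad \nu_3=0\qquad\text{on }S.
\end{equation}

The following bounds are proved in Appendix~\ref{appB}. For some $\gamma>0$,
\begin{gather}
\|u-U_x\|_{L^\infty(D)}\to0,\qquad
u(y)\le Ce^{-\gamma\dist(y,X)}\ \text{ in }\R^N,\label{decay}\\
|\nabla u|\le Cu\ \text{ in }\R^N,\qquad
\|u\|_{C^{2,1/2}(B_1(y))}\le Cu(y)\ \text{ for }|y|\ge r/8,\label{harnack}\\
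|\pa_3u|\le Ck^{-1/2}u\ \text{ on }F.\label{even}
\end{gather}
The solutions built in \cite{DM} are even in $y_3$, and for them \eqref{even}
is trivial. By \eqref{decay}, $u\to0$ uniformly on $\pa D$. For $q\ge2$ and
$g$ of at most linear growth, the divergence theorem gives
\begin{equation}\label{div}
\int_Dg(y_3)\,\pa_1(u^q)=-s\int_Sg(y_3)\,u^q .
\end{equation}

We regard $V$ as a function on $\R^N$ and put $d=1+|y-x|$. Where
$\rho\ge r/4$, condition $(\mathbf V)$ gives
$V'(|y|)/|y|=-\ep(1+O(d/r))$, and
\begin{equation}\label{dV}
|\nabla V|\le C\ep r,\qquad \pa_1V=-\ep r+O(\ep d^2),\qquad
\pa_3V=-\ep y_3+O(\ep d^2/k).
\end{equation}
To stay in this region, fix a smooth $\psi=\psi(\rho)\in[0,1]$ with
$|\psi'|\le1$, equal to $0$ for $\rho\le r/4$ and to $1$ for $\rho\ge r/2$. By
\eqref{decay}, the set $\{\rho\le r/2\}$ contributes only
$O(e^{-cr})=o(\ep)$ to integrals of $d^2u^2$ over $D$, $S$ or $F$. We call such
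terms \emph{negligible} and absorb them in the errors. All terms below that
contain $\nabla\psi$ or $1-\psi$ are of this kind.

Finally, set
\[
E=|\nabla u|^2+Vu^2-\frac2{p+1}u^{p+1}.
\]

\begin{lemma}\label{balance}
We have
\[
\int_Fu^2\le C\ep\ln k,\qquad c\,\ep r\le s\int_Su^2\le C\ep r .
\]
\end{lemma}

\begin{proof}
By \eqref{decay}--\eqref{even}, $cu^2\le E\le Cu^2$ on $S$ and
$E-2(\pa_3u)^2\ge cu^2$ on $F$. The Pohozaev identity \eqref{poh} with $i=3$
and \eqref{dV} give
\[
\int_F\bigl(E-2(\pa_3u)^2\bigr)=\ep\int_Dy_3u^2+o(\ep)=O(\ep\ln k).
\]
This proves the first bound. With $i=1$ we get
\[
s\int_SE=\ep r\int_Du^2+2\int_F\pa_1u\,\pa_3u+O(\ep)
=\ep r\Bigl(\int_{\R^N}U^2+o(1)\Bigr).\qedhere
\]
\end{proof}

Put $T_\delta=D\cap\{y_3<\delta\}$ for $0<\delta\le1$. Since
$|\nabla\ln u|\le C$, Lemma~\ref{balance} implies
\begin{equation}\label{collar}
\int_{T_\delta}u^2\le C\delta\,\ep\ln k,\qquad
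\int_{D\cap\{\dist(y,S)<1\}}u^2\le\frac{C\ep r}s .
\end{equation}
For $\pa_1u$ we need slightly more than the first of these bounds. The gain
comes from the next fact. It follows from the representation of positive
solutions by exponentials \cite{CL}, but the usual extremal argument proves it
directly.

\begin{lemma}\label{convex}
If $f>0$ and $\Delta f=f$ in $\R^N$, then $\pa_i^2f\ge0$ for every $i$.
\end{lemma}

\begin{proof}
By Harnack's inequality, the positive solutions with $f(0)=1$ form a compact
set in $C^2_{\rm loc}$. Let $f_0$ minimize $\pa_i^2f(0)$ on this set, and let
$\lambda$ be the minimum. By translation, every positive solution satisfies
$\pa_i^2f\ge\lambda f$. Thus $\pa_i^2f_0-\lambda f_0$ is a non-negative
solution that vanishes at $0$, and hence everywhere. If $\lambda<0$, then $f_0$
is positive and strictly concave on the $y_i$-axis, which is impossible.
\end{proof}

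\begin{lemma}\label{flat}
We have
\[
\int_{T_1}(\pa_1u)^2=o(\ep\ln k),\qquad
s\int_{S\cap\{y_3<1\}}u^2=o(\ep\ln k).
\]
\end{lemma}

\begin{proof}
Take any points $y^k\in T_1\cap\{\rho\ge r/4\}$. Their distance from $X$ is at
least $rh-1\to\infty$. By \eqref{decay} and \eqref{harnack}, every subsequence
of $u(y^k+\cdot)/u(y^k)$ has a further subsequence converging in
$C^2_{\rm loc}$ to a positive solution of $\Delta f=f$. So Lemma~\ref{convex}
shows that $\pa_1^2u+\pa_2^2u\ge-o(1)u$ uniformly in
$T_1\cap\{\rho\ge r/4\}$. Integrating by parts in $(y_1,y_2)$ and using
\eqref{wall} and \eqref{collar}, we find
\[
\int_{T_1}\psi\bigl((\pa_1u)^2+(\pa_2u)^2\bigr)
=-\int_{T_1}\psi u\,(\pa_1^2u+\pa_2^2u)+o(\ep)\le o(\ep\ln k).
\]
This is the first claim. By \eqref{div}, the second quantity equals
$-2\int_{T_1}u\,\pa_1u$, and the Cauchy--Schwarz inequality applies.
\end{proof}

\section{Non-degeneracy and Morse index of the solutions}\label{sec3}

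Define
\[
Q(\phi,\eta)=\int_D\bigl(\nabla\phi\cdot\nabla\eta+(V-pu^{p-1})\phi\eta\bigr),
\qquad Q(\phi)=Q(\phi,\phi).
\]
We first show that $Q$ has at most three non-positive directions.

\begin{lemma}\label{upper}
For large $k$, we have $Q(\phi)>0$ for every nonzero $\phi\in H^1(D)$ that is
even in $y_2,y_4,\dots,y_N$ and satisfies
\begin{equation}\label{orth}
\int_DU_x^p\phi=\int_DU_x^{p-1}\pa_1U_x\,\phi=\int_DU_x^{p-1}\pa_3U_x\,\phi=0.
\end{equation}
\end{lemma}

\begin{proof}
Otherwise, along a sequence $k\to\infty$, there are such functions $\phi_k$
with
\[
\int_D\bigl(|\nabla\phi_k|^2+V\phi_k^2\bigr)=1\le p\int_Du^{p-1}\phi_k^2.
\]
Since $\dist(x,\pa D)\to\infty$, a subsequence of $\phi_k(x+\cdot)$ converges,
weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$, to some $\phi$ with
$\int_{\R^N}(|\nabla\phi|^2+\phi^2)\le1$. The $\phi_k$ are bounded in $L^2(D)$,
so \eqref{decay} gives $p\int_{\R^N}U^{p-1}\phi^2\ge1$. By \eqref{orth} and
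evenness, $\phi$ is orthogonal to $U^p$ and to all the $U^{p-1}\pa_iU$. This
contradicts \eqref{gap}.
\end{proof}

We now construct three negative directions that vanish on the floor. Let
\[
\chi=\psi\min\{y_3,1\},\qquad \tilde\chi=\psi\min\{\sqrt k\,y_3,1\},\qquad
\zeta=\max\{1-\dist(y,S),0\},
\]
and, with a small constant $\tau\in(0,1)$ to be fixed, put
\begin{equation}\label{test}
v_0=\chi u,\qquad v_1=\chi\,\pa_1u+\tau s\,\chi\zeta u,\qquad
v_3=\tilde\chi\,\pa_3u .
\end{equation}

Call a Lipschitz function $\eta$ on $\overline D$ \emph{admissible} if it
vanishes on $F$ and on $\{\rho\le r/4\}$, and $|\eta|+|\nabla\eta|\le Cu$. By
\eqref{harnack}, the functions $\chi u$, $\chi\pa_1u$, $\chi^2\pa_1u$ and
$\chi\zeta u$ are admissible. So is $v_3$, because \eqref{harnack} and
\eqref{even} give $|\pa_3u|\le Ck^{-1/2}u$ in
$T_{1/\sqrt k}\cap\{\rho\ge r/4\}$. Where $\rho\ge r/2$, we have $\chi=1$
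outside $T_1$ and $\tilde\chi=1$ outside $T_{1/\sqrt k}$. Hence \eqref{collar}
shows that, for admissible $\eta$,
\begin{equation}\label{cut}
\begin{aligned}
Q(\chi f,\eta)&=Q(f,\eta)+O(\ep\ln k)\quad\text{for }f=u,\ \pa_1u,\\
Q(v_3,\eta)&=Q(\pa_3u,\eta)+o(\ep).
\end{aligned}
\end{equation}
The right-hand sides are computed by Green's formula in Lemma~\ref{ident}. The
boundary term there involves
\[
B(\eta)=\nabla u\cdot\nabla\eta+(Vu-u^p)\eta .
\]

\begin{lemma}\label{radial}
If $\tau$ is small and fixed, then $Q(v_1)\le-c\,\ep\ln k$ for large $k$.
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{neutral}
Q(\chi\pa_1u)=o(\ep\ln k).
\end{equation}
The identity
$|\nabla(\chi f)|^2=f^2|\nabla\chi|^2+\nabla f\cdot\nabla(\chi^2f)$ and
\eqref{G1} give
\[
Q(\chi\pa_1u)=\int_D|\nabla\chi|^2(\pa_1u)^2
-\int_D\chi^2\pa_1V\,u\,\pa_1u-s\int_SB(\chi^2\pa_1u).
\]
The first term is $o(\ep\ln k)$ by Lemma~\ref{flat}. By \eqref{dV},
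\eqref{div} and Lemma~\ref{balance}, the second term equals
\[
\frac{\ep r}2\int_D\chi^2\pa_1(u^2)+O(\ep)=O(\ep^2r^2)+O(\ep)=O(\ep).
\]
For the third term, \eqref{BE} gives
\[
B(\chi^2\pa_1u)=\tfrac12\chi^2\pa_1E-\tfrac12\chi^2\pa_1V\,u^2
+\pa_1u\,\nabla u\cdot\nabla(\chi^2).
\]
Since $E$ is even across the walls, $\pa_1E=\cos(\pi/k)\,\pa_\rho E$ on $S$.
The area element of a wall is $d\rho\,dy_3\cdots dy_N$, so integration by parts
in $\rho$ shows that $\int_S\chi^2\pa_1E$ is negligible. The other two summands
contribute $O(\ep^2r^2)$ and $o(\ep\ln k)$, by Lemmas~\ref{balance} and
\ref{flat} respectively. This proves \eqref{neutral}.

Now let $\eta=\chi\zeta u$, so that $\eta=\chi u$ on $S$. There
$|B(\chi u)|\le Cu^2$, and $B(\chi u)\ge cu^2$ where $y_3>1$ and $\rho>r/2$.
Hence $s\int_SB(\eta)\ge c\,\ep r$ by Lemmas~\ref{balance} and \ref{flat}. By
\eqref{dV} and \eqref{collar},
\[
Q(\eta)\le\frac{C\ep r}s,\qquad
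\Bigl|\int_D\pa_1V\,u\eta\Bigr|\le\frac{C\ep^2r^2}s=o(\ep r).
\]
Thus \eqref{cut} and \eqref{G1} give $Q(\chi\pa_1u,\eta)\le-c\,\ep r$.
Altogether,
\[
Q(v_1)=Q(\chi\pa_1u)+2\tau s\,Q(\chi\pa_1u,\eta)+\tau^2s^2Q(\eta)
\le o(\ep\ln k)-(2c\tau-C\tau^2)\,\ep rs ,
\]
with $c$ and $C$ independent of $\tau$. Take $\tau\le c/C$ and recall that $rs$
is comparable to $\ln k$.
\end{proof}

\begin{lemma}\label{lower}
For large $k$, the matrix $\bigl(Q(v_i,v_j)\bigr)_{i,j\in\{0,1,3\}}$ is
negative definite.
\end{lemma}

\begin{proof}
By \eqref{cut}, \eqref{G0} and \eqref{dV}, every admissible $\eta$ satisfies
\[
Q(v_0,\eta)=(1-p)\int_Du^p\eta+O(\ep\ln k),\qquad
Q(v_3,\eta)=\ep\int_Dy_3u\eta+o(\ep).
\]
In particular $Q(v_0)\le-c$ and $Q(v_3,v_0)=O(\ep\ln k)$. Also
$Q(v_3)\le-c\,\ep$, because
\[
\int_Dy_3uv_3=-\frac12\int_D\pa_3(y_3\tilde\chi)\,u^2
\le-\frac12\int_D\tilde\chi u^2\le-c .
\]
For the two remaining entries we apply \eqref{div}. Using Lemma~\ref{balance}
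and \eqref{collar} in the first line, and only \eqref{decay} in the second, we
get
\begin{align*}
\int_Du^pv_1&=-\frac s{p+1}\int_S\chi u^{p+1}
+\tau s\int_D\chi\zeta u^{p+1}+o(\ep)=O(\ep r),\\
\int_Dy_3uv_1&=-\frac s2\int_Sy_3\chi u^2
+\tau s\int_Dy_3\chi\zeta u^2+o(\ep)=O(s\ln k).
\end{align*}
So $Q(v_0,v_1)=O(\ep r)=o(\sqrt\ep)$ and $Q(v_3,v_1)=o(\ep)$. Together with
Lemma~\ref{radial}, this shows that the matrix of $Q$ on $v_0$,
$v_1/\sqrt\ep$, $v_3/\sqrt\ep$ has diagonal entries at most $-c$ and
off-diagonal entries $o(1)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
Let $D^-$ be the mirror image of $D$ in $\{y_3=0\}$, and let $Q^-$ be the form
$Q$ with $D^-$ in place of $D$. The mirror image of $u$ also satisfies
\eqref{eq} and \eqref{form}, so Lemmas~\ref{upper} and \ref{lower} have
counterparts on $D^-$. For $\phi\in H_s\cap H^1(\R^N)$,
\[
\mathcal Q(\phi):=\int_{\R^N}\bigl(|\nabla\phi|^2+(V-pu^{p-1})\phi^2\bigr)
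=k\bigl(Q(\phi)+Q^-(\phi)\bigr).
\]
By Lemma~\ref{upper}, $\mathcal Q$ is positive definite on a subspace of
$H_s\cap H^1(\R^N)$ defined by six linear conditions. Therefore every subspace
on which $\mathcal Q\le0$ has dimension at most six.

The functions \eqref{test} vanish on $F$. They are even in
$y_2,y_4,\dots,y_N$, so their values on the two walls match under the rotation
by $2\pi/k$. Extended by rotations to $\{y_3>0\}$ and by zero to $\{y_3<0\}$,
they belong to $H_s\cap H^1(\R^N)$. With the three corresponding functions
supported in $\{y_3\le0\}$, they span a space $Y$. By Lemma~\ref{lower}, $Y$
has dimension six and $\mathcal Q$ is negative definite on it. Thus the Morse
index is six.

Suppose that $L\xi=0$ and $0\ne\xi\in H_s\cap H^1(\R^N)$. Then
$\mathcal Q(v+t\xi)=\mathcal Q(v)$ for all $v\in Y$ and $t\in\R$. So
$\xi\notin Y$, and $\mathcal Q\le0$ on the seven-dimensional space
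$Y\oplus\R\xi$, which is impossible.
\end{proof}

\appendix

\section{Pohozaev and Green identities}\label{appA}

Where $\rho\ge r/4$, equation \eqref{eq} and the definition of $E$ give
\begin{equation}\label{BE}
2\dv(\pa_iu\,\nabla u)=2B(\pa_iu)=\pa_iE-\pa_iV\,u^2 .
\end{equation}
Since $\nabla u$ is tangent to $S$, the value of $B(\eta)$ on $S$ depends only
on the restriction of $\eta$ to $S$.

\begin{lemma}\label{ident}
We have
\begin{equation}\label{poh}
\int_{\pa D}\psi\,\bigl(E\nu_i-2\pa_iu\,\pa_\nu u\bigr)
=\int_D\psi\,\pa_iV\,u^2+o(\ep).
\end{equation}
For every admissible $\eta$,
\begin{gather}
Q(u,\eta)=(1-p)\int_Du^p\eta,\qquad
Q(\pa_3u,\eta)=-\int_D\pa_3V\,u\eta,\label{G0}\\
Q(\pa_1u,\eta)=-\int_D\pa_1V\,u\eta-s\int_SB(\eta).\label{G1}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{poh}, multiply \eqref{BE} by $\psi$ and integrate over $D$. The terms
containing $\nabla\psi$ are negligible.

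On the support of $\eta$ we have $Lu=(1-p)u^p$ and $L\pa_iu=-\pa_iV\,u$.
Multiply these equations by $\eta$ and integrate by parts. Boundary terms
appear only on $S$. There $\pa_\nu u$ vanishes together with its tangential
derivatives, so $\pa_\nu\pa_iu=\nu_i\,\pa_\nu^2u$. Moreover
$\pa_\nu^2u=-\Delta_Su+Vu-u^p$, where $\Delta_S$ is the Laplacian of the wall.
As $\eta$ vanishes on the edges of the walls,
\[
\int_S\eta\,\pa_\nu\pa_iu=\nu_i\int_SB(\eta),\qquad i=1,3 .
\]
Now use $\nu_1=-s$ and $\nu_3=0$.
\end{proof}

\section{Basic pointwise estimates}\label{appB}

\begin{lemma}
The estimates \eqref{decay} and \eqref{harnack} hold.
\end{lemma}

\begin{proof}
The centres are at mutual distance at least $c\ln k$, so for each $\beta>0$
\begin{equation}\label{sum}
\sum_{a\in X'}e^{-2\beta|y-a|}\le C_\beta\,e^{-\beta\dist(y,X')}
\qquad\text{for every }X'\subset X.
\end{equation}
Thus $W$ is bounded in $C^1(\R^N)$, and $W-U_x\to0$ uniformly in $D$. By
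\eqref{form}, $u$ is bounded in $H^1(B_1(y))$ uniformly in $y$ and $k$. Since
$p$ is subcritical, the usual bootstrap bounds $u$ in $C^1(\R^N)$. So $\omega$
is uniformly Lipschitz and tends to $0$ in $L^2$, hence uniformly. This is the
first part of \eqref{decay}. Likewise $u(y)\to0$ as $|y|\to\infty$, because $u$
is Lipschitz and in $L^2$.

Let $8\gamma^2=\inf V$. For a large fixed $R$ and all large $k$, we have
$V-u^{p-1}\ge4\gamma^2$ where $\dist(y,X)\ge R$. In that set $u$ is a
subsolution and $\sum_{a\in X}e^{-2\gamma|y-a|}$ is a supersolution for
$-\Delta+4\gamma^2$. The maximum principle and \eqref{sum} give the second part
of \eqref{decay}.

Finally, $u>0$ solves $\Delta u=(V-u^{p-1})u$, where the coefficient is
uniformly bounded. The interior gradient estimate and Harnack's inequality give
$|\nabla u(y)|\le C\sup_{B_2(y)}u\le Cu(y)$. The coefficient is therefore
uniformly Lipschitz outside a fixed ball, and the Schauder estimate completes
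the proof of \eqref{harnack}.
\end{proof}

The last lemma is needed only if $u$ is not known to be even in $y_3$.

\begin{lemma}
The estimate \eqref{even} holds.
\end{lemma}

\begin{proof}
Let $*$ denote reflection in $\{y_3=0\}$, and put $z=u+u^*$ and
$w=u-u^*=\omega-\omega^*$. Then $-\Delta z+Vz\ge0$, and $-\Delta w+Vw=qw$ with
$0\le q\le pz^{p-1}$. Let $\sigma=(p-1)/2$. By \eqref{decay} we can fix $R$ so
that
\[
(1+\sigma)z^\sigma\le\tfrac12,\qquad q\le\sigma Vz^\sigma\le\tfrac12V
\qquad\text{in }G=\{\dist(y,X)\ge R\}.
\]
In $G$ the function $g=z-z^{1+\sigma}$ satisfies $z/2\le g\le z$ and
\[
-\Delta g+Vg\ge-\bigl(1-(1+\sigma)z^\sigma\bigr)Vz+Vg
=\sigma Vz^{1+\sigma}\ge qg .
\]
For $a\in X$, the $k$ rotated copies of $B_{R+1}(a)$ are disjoint, so
$\|w\|_{L^2(B_{R+1}(a))}\le Ck^{-1/2}$ by \eqref{form}. Interior estimates give
$|w|\le Ck^{-1/2}$ on $\overline{B_R(a)}$, where $z\ge c$. The maximum
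principle for $-\Delta+V-q$ now yields $|w|\le Ck^{-1/2}g$ in $G$. For $y\in F$
we have $B_1(y)\subset G$ and $z(y)=2u(y)$. By the gradient estimate and
\eqref{harnack},
\[
2|\pa_3u(y)|=|\pa_3w(y)|\le C\sup_{B_1(y)}|w|\le Ck^{-1/2}u(y).\qedhere
\]
\end{proof}

\end{document}
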